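\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\vc}{v_{\rm cyl}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Delaunay ends of constant $Q$-curvature]{Delaunay ends of constant $Q$-curvature:\\ A perturbation from necksize zero}
\author{Claude}
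\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B09, 35J30, 53C18}
\keywords{Paneitz operator, $Q$-curvature, Delaunay ends, Isolated singularities}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andrade, Caju, do \'O, Ratzkin and Silva Santos on attaching Delaunay ends to a closed nondegenerate manifold of constant positive $Q$-curvature, in every dimension $n\geq5$ and under their hypothesis on the Weyl tensor. We regard the given metric as having ends of necksize zero, and we open these ends by one fixed point argument in an ordinary Sobolev space on the closed manifold. The proof uses no boundary value problem, no matching of Cauchy data and no expansion in the necksize.
\end{abstract}

\maketitle

\begin{center}
\footnotesize
\tableofcontents
\end{center}

\section{Introduction}

The singular Yamabe problem asks for a complete conformal metric of constant scalar curvature on the complement of a closed set. This paper concerns its fourth order analogue for finite sets. On a closed Riemannian manifold $(M^n,g)$ with $n\geq5$, the $Q$-curvature and the Paneitz operator are
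\begin{align*}
Q_g&=-\frac{\Delta_gR_g}{2(n-1)}+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R_g^2-\frac{2|\Ric_g|^2}{(n-2)^2},\\
P_gu&=\Delta_g^2u+\operatorname{div}_g\left(\frac{4}{n-2}\Ric_g(\nabla u,\cdot)-\frac{(n-2)^2+4}{2(n-1)(n-2)}R_g\,du\right)+\frac{n-4}{2}Q_gu.
\end{align*}
Throughout we write
\[
m=\frac{n-4}{2},\qquad F(s)=\frac{n(n-4)(n^2-4)}{16}|s|^{4/m}s,\qquad H_g(u)=P_gu-F(u).
\]
If $u>0$ and $\tilde g=u^{2/m}g$, then
\begin{equation}\label{covariance}
H_{\tilde g}(\phi)=u^{-\frac{n+4}{n-4}}H_g(u\phi).
\end{equation}
In particular, $\tilde g$ has the $Q$-curvature $n(n^2-4)/8$ of the unit sphere exactly when $H_g(u)=0$. Given a finite set $\Lambda\subset M$, we look for positive solutions on $M\setminus\Lambda$ for which $\tilde g$ is complete.

For scalar curvature on the sphere, such metrics were found by R.~Schoen \cite{Schoen} and, by another method, by R.~Mazzeo and F.~Pacard \cite{MP}. A.~Byde \cite{Byde} treated nondegenerate manifolds that are conformally flat near $\Lambda$, and A.~Silva Santos weakened the flatness assumption as follows.

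\begin{theoremletter}[\cite{Santos}]
Let $(M^n,g)$ be closed, with $n\geq3$, $R_g=n(n-1)$ and $\Delta_g+n$ invertible. Suppose that the Weyl tensor satisfies $\nabla^jW_g=0$ on $\Lambda$ for $0\leq j\leq[(n-6)/2]$. Then $M\setminus\Lambda$ carries a one-parameter family of complete conformal metrics with scalar curvature $n(n-1)$ and Delaunay ends.
\end{theoremletter}

The second order theory has recently been taken much further by W.~Li and H.~Zhang \cite{LZ} and by H.~Chen and L.~Ma \cite{CM}. For $Q$-curvature, C.-S.~Lin \cite{Lin} showed that the once-punctured sphere carries no solution, and S.~Baraket and S.~Rebhi \cite{BR} gave examples on the sphere with an even number of punctures. See also \cite{ACRS} for an end-to-end gluing and \cite{HS} for singular sets of positive dimension.

A metric with $Q_g=n(n^2-4)/8$ is called \emph{nondegenerate} if the linearization $L_g=P_g-F'(1)$ is invertible from $C^{4,\alpha}(M)$ to $C^{0,\alpha}(M)$. Since $L_g$ is elliptic and self-adjoint, this means that its kernel is trivial. The following theorem is due to J.~H.~Andrade, R.~Caju, J.~M.~do \'O, J.~Ratzkin and A.~Silva Santos \cite[Theorem 1.1]{ACORS}. Our purpose is to give a simpler proof of it.

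\begin{theorem}\label{main}
Let $(M^n,g)$ be closed and nondegenerate, with $n\geq5$ and $Q_g=n(n^2-4)/8$, and let $\Lambda\subset M$ be finite. If $n\geq8$, suppose that $\nabla^jW_g=0$ on $\Lambda$ for $0\leq j\leq[(n-8)/2]$. Then there are $\e_0>0$ and complete metrics $\tilde g_\e$ on $M\setminus\Lambda$, $0<\e<\e_0$, such that:
\begin{enumerate}
\item[(i)] $\tilde g_\e$ is conformal to $g$ and has $Q$-curvature $n(n^2-4)/8$;
\item[(ii)] at each $p\in\Lambda$, $\tilde g_\e$ is asymptotic to a Delaunay metric of necksize $\e$;
\item[(iii)] $\tilde g_\e\to g$ in $C^\infty_{\rm loc}(M\setminus\Lambda)$ as $\e\to0$.
\end{enumerate}
\end{theorem}

We prove (ii) in the following form. In suitable coordinates $x$ centered at $p$, one of the Delaunay metrics $g_{\e,R}$ of Section \ref{sec:delaunay} satisfies
\begin{equation}\label{asymptotic}
|\nabla^k(\tilde g_\e-g_{\e,R})|=O(|x|^{1/2})\quad\text{as }x\to0,\text{ for every }k\geq0,
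\end{equation}
where the norm and the connection are those of $g_{\e,R}$.

The proof in \cite{ACORS}, the only one we know of, solves nonlinear boundary value problems inside and outside small balls whose radius is tuned to $\e$. It then matches four pieces of Cauchy data, separately on the constant, linear and higher spherical harmonics. This requires Poisson operators for $\Delta^2$, a Navier-to-Neumann map, the Green function of $L_g$, a sharp expansion of the Delaunay solutions in the neck, and a division into cases by dimension. The constructions in \cite{MP,Byde,Santos,LZ,CM} also proceed by matching.

We avoid these steps by starting from a different observation. The deformed Delaunay solutions $u_{\e,R,a}$ make sense at $\e=0$. There they are the conformal factors of round spheres, and the parameters $(R,a)\in\R^+\times\R^n$ just encode the value and the gradient at the origin. Thus every smooth positive function equals some $u_{0,R,a}+O(|x|^2)$ near $p$: it already has an end of necksize zero. We open this end by adding a cutoff of $u_{\e,R,a}-u_{0,R,a}$. After one linear correction, the resulting error tends to zero in $L^q(M)$, for a suitable $q\in(n/3,n/2)$, by dominated convergence.

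No rate of convergence is needed, because the linearized operator has a right inverse $L^q(M)\to W^{4,q}(M)$ with a uniform bound. We patch it together from $L_g^{-1}$ and copies of a single operator on the round sphere. The space $W^{4,q}(M)$ embeds in $C^1$, so the unknown determines $(R,a)$ through its own first order Taylor polynomial. Hence no finite dimensional system is left to solve.

Several ingredients come from earlier work. The use of the parameters $(R,a)$, together with remainders of order $|x|^\mu$ for $1<\mu<2$, goes back to \cite{MP}. The linear correction, and the orthogonality that makes it possible, are ideas of \cite{Santos,ACORS}; we derive the orthogonality from symmetry instead of computing curvatures. The view of a Delaunay end as a chain of spheres is Schoen's \cite{Schoen} and also underlies \cite{ADGW,AWY}. Patching inverses with slowly varying cutoffs is a standard device, as in \cite[Chapter 7]{DK}. For surfaces of constant mean curvature, M.~Traizet \cite{Traizet} grows Delaunay ends on a sphere by perturbing from necksize zero, using loop groups. We use no result of \cite{ACORS}. Apart from textbook material, we quote only the classification for an ODE (Theorem \ref{FK}) and the invertibility of the Euclidean Laplacian in weighted spaces (Theorem \ref{Bartnik}).

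Sections \ref{sec:delaunay} and \ref{sec:spaces} collect what we need about Delaunay solutions and function spaces. In Section \ref{sec:model} we invert the linearized operators on $\R^n\setminus\{0\}$. We build the approximate solutions in Section \ref{sec:approx}, perturb them in Section \ref{sec:global}, and prove Theorem \ref{main} in Section \ref{sec:proof}.

Until Section \ref{sec:proof}, the constants $C$ and those implied by $O(\cdot)$ are independent of $\e$ and of the parameters $R,a,\ell$ introduced below. The symbol $o(1)$ denotes a quantity that tends to zero with $\e$, uniformly in all other variables. Since $r^4F'(s)=F'(r^ms)$ for $r>0$, we have
\begin{equation}\label{holder}
r^4|F'(s_1)-F'(s_2)|\leq C\big(r^m|s_1-s_2|\big)^\beta,\qquad\beta=\min\{1,4/m\},
\end{equation}
as long as $r^ms_1$ and $r^ms_2$ stay in a fixed bounded set.

\section{Delaunay-type solutions}\label{sec:delaunay}

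Put $t=-\log|x|$. A radial function $u=|x|^{-m}v(t)$ solves $\Delta^2u=F(u)$ on $\R^n\setminus\{0\}$ if and only if
\begin{equation}\label{ode}
(m^2-\partial_t^2)\big((m+2)^2-\partial_t^2\big)v=F(v).
\end{equation}
This equation has one positive constant solution $\vc$. It also has the solution $v_0=(\cosh t)^{-m}$, which describes the round sphere.

\subsection{Classification and elementary estimates}

R.~Frank and T.~K\"onig proved the following, in a normalization that differs from ours by a constant factor.

\begin{theoremletter}[{\cite[Theorem 1 and Proposition 3]{FK}}]\label{FK}
A positive solution of \eqref{ode} on $\R$ is either $\vc$, or a translate of $v_0$, or nonconstant and periodic. For each $\e\in(0,\vc)$ there is a periodic solution $v_\e$ with minimum $\e$, unique up to translation. It has one local maximum and one local minimum per period, and is symmetric about each of them.
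\end{theoremletter}

The number $\e$ is the \emph{necksize}. We write $T=T_\e$ for the least period and place a \emph{maximum} of $v_\e$ at $t=0$. Thus $v_\e$ is even and decreases on $[0,T/2]$ to the value $\e$.

\begin{lemma}\label{lem:ode}
For $0\leq\e<\vc$ we have
\begin{equation}\label{vbounds}
|\dot v_\e|\leq mv_\e,\qquad v_\e(t)\geq\vc e^{-m|t|},\qquad\|v_\e\|_{C^5(\R)}\leq C.
\end{equation}
As $\e\to0$, we have $T\to\infty$, $v_\e\to v_0$ in $C^4_{\rm loc}(\R)$, and
\begin{equation}\label{vconv}
\sup_{|t|\leq2T/3}|v_\e(t)-v_0(t)|\to0.
\end{equation}
\end{lemma}

\begin{proof}
On bounded functions, $b^2-\partial_t^2$ is inverted by convolution with $k_b=e^{-b|t|}/(2b)$. Hence $v_\e=K*F(v_\e)$ with $K=k_m*k_{m+2}>0$. Since $|\dot K|\leq mK$, we get $|\dot v_\e|\leq mv_\e$, and so $v_\e(0)e^{-m|t|}\leq v_\e(t)\leq v_\e(0)$. Inserting this in the convolution gives
\[
F(v_\e(0))\int_\R K(t)e^{-(m+4)|t|}\,dt\leq v_\e(0)\leq\frac{F(v_\e(0))}{m^2(m+2)^2}.
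\]
Therefore $\vc\leq v_\e(0)\leq C$. Now $F(v_\e)$ is bounded in $C^1$, and convolution with $K$ gains four derivatives. This proves \eqref{vbounds}.

For small $\e$ choose $s_\e\in(0,T/2)$ with $v_\e(s_\e)=\vc/2$. The bound $|\dot v_\e|\leq mv_\e$ forces $T/2-s_\e\to\infty$. Every sequence $\e\to0$ has a subsequence along which $s_\e\to s\in[0,\infty]$ and $v_\e(\cdot+s_\e)\to v$ in $C^4_{\rm loc}$. The limit is a positive solution with $v(0)=\vc/2$, and it is nonincreasing on $(-s,\infty)$. By Theorem \ref{FK} it is a translate of $v_0$. Hence $s<\infty$, and $\dot v(-s)=0$ gives $v=v_0(\cdot+s)$. Thus $v_\e\to v_0$ in $C^4_{\rm loc}$.

Finally fix $t_0>0$. Once $T/3\geq t_0$, we have $0<v_\e(t)\leq v_\e(t_0)$ for $t_0\leq|t|\leq2T/3$. So the upper limit in \eqref{vconv} is at most $v_0(t_0)$, and we let $t_0\to\infty$.
\end{proof}

\subsection{Conformal deformations}

For $0\leq\e<\vc$, $R>0$ and $a\in\R^n$, set
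\[
u_{\e,R,a}(x)=(|x|\rho_a)^{-m}\,v_\e\Big(\log\frac{\rho_a}{R|x|}\Big),\qquad\rho_a=\big(1-2a\cdot x+|a|^2|x|^2\big)^{1/2}.
\]
We abbreviate $u_{\e,R}=u_{\e,R,0}$ and $u_\e=u_{\e,1}$, so that $u_{\e,R}(x)=R^mu_\e(Rx)$. The \emph{Delaunay metrics} are $g_{\e,R}=u_{\e,R}^{2/m}\delta$ with $\e>0$, where $\delta$ is the Euclidean metric.

One obtains $u_{\e,R,a}$ from $u_{\e,R}$ by a Kelvin transform, a translation by $a$ and a second Kelvin transform. Hence it solves $\Delta^2u=F(u)$ where $|x|\rho_a\neq0$. For $\e=0$ it is smooth at the origin:
\begin{equation}\label{jet}
u_{0,R,a}=\Big(\frac{2R}{\rho_a^2+R^2|x|^2}\Big)^m=(2R)^m(1+2m\,a\cdot x)+O(|x|^2).
\end{equation}

\begin{corollary}\label{cor:u}
For $R\in[1/2,2]$, $|a|\leq1$, $0<|x|\leq1/4$ and $0\leq k\leq4$,
\begin{gather}
u_{\e,R,a}\geq C^{-1},\qquad|\nabla^ku_{\e,R,a}|\leq C|x|^{-m-k},\qquad|\nabla^k(u_{\e,R,a}-u_{\e,R})|\leq C|x|^{1-m-k},\label{ubounds}\\
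u_{\e,R,a}=\big(1+O(|a||x|)\big)u_{\e,R},\qquad u_{\e,R}=\big(1+O(|R-1|)\big)u_\e.\label{uratio}
\end{gather}
Moreover $u_{\e,R,a}\to u_{0,R,a}$ in $C^4_{\rm loc}(\{0<|x|\leq1/4\})$ as $\e\to0$, uniformly in $R$ and $a$.
\end{corollary}

\begin{proof}
In this range $3/4\leq\rho_a\leq5/4$ and $R|x|\leq\rho_a$, so \eqref{vbounds} gives $u_{\e,R,a}\geq\vc R^m\rho_a^{-2m}$. The other statements follow from Lemma \ref{lem:ode} and the formulas
\[
\partial_au_{\e,R,a}=(|x|\rho_a)^{-m}(\dot v_\e-mv_\e)\,\partial_a\log\rho_a,\qquad R\,\partial_Ru_{\e,R}=-|x|^{-m}\dot v_\e,
\]
because $\partial_a\log\rho_a$ is smooth in $x$ and vanishes at $x=0$.
\end{proof}

\section{Function spaces}\label{sec:spaces}

In all dimensions we fix
\[
q=\frac{4n}{11}>1,\qquad\mu=4-\frac nq=\frac54,\qquad\nu=\frac25.
\]
Thus $W^{4,q}$ embeds in $C^{1,1/4}$, and $|x|^{-s}$ is in $L^q$ near the origin exactly when $s<11/4$. For a function on $\R^n\setminus\{0\}$ we use the pointwise quantity
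\[
|\phi|_*=\sum_{k=0}^4|x|^{k-4}|\nabla^k\phi|.
\]
For $\gamma\in\R$, let $Y_\gamma\subset L^q_{\rm loc}(\R^n\setminus\{0\})$ and $X_\gamma\subset W^{4,q}_{\rm loc}(\R^n\setminus\{0\})$ be the Banach spaces with norms
\[
\|y\|_{Y_\gamma}=\big\||x|^{\mu-\gamma}y\big\|_{L^q(\R^n)},\qquad\|\phi\|_{X_\gamma}=\big\||\phi|_*\big\|_{Y_\gamma}.
\]
Note that $Y_\mu=L^q(\R^n)$. The Sobolev inequality on rescaled annuli gives
\begin{equation}\label{sobolev}
|\phi(x)|\leq C|x|^\gamma\|\phi\|_{X_\gamma}.
\end{equation}

\begin{lemma}\label{lem:hardy}
A function $\phi$ supported in the unit ball belongs to $X_\mu$ if and only if $\phi\in W^{4,q}(\R^n)$, $\phi(0)=0$ and $\nabla\phi(0)=0$. On such functions the two norms are equivalent.
\end{lemma}

\begin{proof}
Hardy's inequality along rays gives $\||x|^{-j}z\|_{L^q}\leq C\||x|^{1-j}\nabla z\|_{L^q}$ for $z$ of bounded support, provided that $j<n/q$, or that $j>n/q$ and $z\to0$ at the origin. Since $2<n/q<3$, we may apply it to $z=\nabla^{4-j}\phi$ for $j=1,2,3,4$ in turn. This gives $\|\phi\|_{X_\mu}\leq C\|\phi\|_{W^{4,q}}$. Conversely, if $\phi\in X_\mu$, cutting off near the origin approximates $\phi$ in $X_\mu$, hence in $W^{4,q}$ and in $C^1$, by functions that vanish near $0$.
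\end{proof}

We quote the following classical fact in the form given by R.~Bartnik.

\begin{theoremletter}[{\cite[Theorem 1.7]{Bartnik}}]\label{Bartnik}
Let $W^{k,q}_\gamma$ be the space of functions on $\R^n\setminus\{0\}$ with $|x|^{j-\gamma-n/q}\nabla^j\phi\in L^q$ for $0\leq j\leq k$. If $1<q<\infty$, $k\geq0$ and $\gamma\notin\mathbb Z$, then $\Delta:W^{k+2,q}_\gamma\to W^{k,q}_{\gamma-2}$ is an isomorphism.
\end{theoremletter}

Since $X_\gamma=W^{4,q}_\gamma$ and $Y_\gamma=W^{0,q}_{\gamma-4}$, it follows that $\Delta^2:X_\gamma\to Y_\gamma$ is an isomorphism for $\gamma\notin\mathbb Z$.

Let $\pi'$ be the orthogonal projection, on each sphere centered at $0$, onto the restrictions of affine functions. It is a weighted average of rotations, $\pi'\phi=\int_{{\rm O}(n)}(1+n\tr A)\,\phi\circ A\,dA$. Hence it is bounded on $X_\gamma$ and $Y_\gamma$, and it commutes with $\Delta$, with dilations and with multiplication by radial functions. We denote its kernels in these spaces by $X''_\gamma$ and $Y''_\gamma$.

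\section{Model operators}\label{sec:model}

In this section $(X,Y)$ stands for either of the pairs $(X_\mu,Y_\mu)$ and $(X''_\nu,Y''_\nu)$. We study
\[
L_\e=\Delta^2-F'(u_\e)=\Delta^2-|x|^{-4}F'(v_\e(t)):X\to Y.
\]

\subsection{Necksize zero}

\begin{lemma}\label{lem:bubble}
The operator $L_0:X\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $F'(v_0(t))\to0$ as $t\to\pm\infty$, Rellich's theorem shows that $L_0$ is a compact perturbation of the isomorphism $\Delta^2$. So it suffices to prove injectivity.

Let $\phi\in X$ and $L_0\phi=0$. By \eqref{sobolev}, $|\phi|\leq C|x|^\gamma$, where $\gamma=\mu$ or $\gamma=\nu$. Regard $\R^n\cup\{\infty\}$, with the metric $u_0^{2/m}\delta$, as the unit sphere. By \eqref{covariance}, the function $\tilde\phi=\phi/u_0$ is annihilated, away from the poles $0$ and $\infty$, by
\[
L_{\Ss^n}=\Big(\Delta_{\Ss^n}-\frac{n^2-4}{2}\Big)(\Delta_{\Ss^n}+n).
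\]
The kernel of this operator on $\Ss^n$ consists of the spherical harmonics of degree one. The function $\tilde\phi$ is bounded near $0$ and is $O(\operatorname{dist}(\cdot,\infty)^{4-n-\gamma})$ near $\infty$, so it is integrable.

We claim that $\int\tilde\phi\,L_{\Ss^n}\xi=0$ for every $\xi\in C^\infty(\Ss^n)$. Subtracting a harmonic of degree one from $\xi$ does not change the integral, so we may assume that $\xi$ and $d\xi$ vanish at $\infty$. Let $\chi_\sigma$ be a standard cutoff, equal to $1$ within distance $\sigma$ of the poles and to $0$ beyond distance $2\sigma$. Then $L_{\Ss^n}(\chi_\sigma\xi)$ is $O(\sigma^{-4})$ near $0$ and $O(\sigma^{-2})$ near $\infty$. Hence
\[
\int\tilde\phi\,L_{\Ss^n}\xi=\int\tilde\phi\,L_{\Ss^n}(\chi_\sigma\xi)=O(\sigma^{n-4}+\sigma^{2-\gamma}),
\]
and the claim follows as $\sigma\to0$.

By elliptic regularity $\tilde\phi$ is a harmonic of degree one. In other words,
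\[
\phi=u_0\,\frac{b_0(1-|x|^2)+b\cdot x}{1+|x|^2}\qquad\text{for some }b_0\in\R,\ b\in\R^n.
\]
If $X=X_\mu$, the bound $|\phi|\leq C|x|^\mu$ with $\mu>1$ gives $b_0=0$ and $b=0$. If $X=X''_\nu$, then $\phi=\pi'\phi=0$.
\end{proof}

\subsection{Small necksize}

\begin{proposition}\label{prop:model}
For small $\e>0$, the operator $L_\e$ has linear right inverses $G_\e:Y_\mu\to X_\mu$ and $G''_\e:Y''_\nu\to X''_\nu$ with norms bounded independently of $\e$.
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$ let $V_j=|x|^{-4}F'(v_0(t-jT))$. The operator $\Delta^2-V_j$ is obtained from $L_0$ by a dilation $(\phi,y)\mapsto(\phi(\lambda\,\cdot),\lambda^4y(\lambda\,\cdot))$, which multiplies the norms of $X$ and $Y$ by the same factor. So it is invertible, and its inverse has the same norm as $L_0^{-1}$.

Fix a smooth function $\eta$ supported in $[-2/3,2/3]$ with $\sum_j\eta(s-j)^2=1$, and put $\eta_j=\eta(t/T-j)$. Then $|\nabla^k\eta_j|\leq CT^{-1}|x|^{-k}$ for $1\leq k\leq4$. Given $y\in Y$, set
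\[
\phi_j=(\Delta^2-V_j)^{-1}(\eta_jy),\qquad Sy=\sum_j\eta_j\phi_j.
\]
Each point lies in the supports of at most two of the $\eta_j$, so
\[
\|Sy\|_X^q\leq C\sum_j\|\phi_j\|_X^q\leq C\sum_j\|\eta_jy\|_Y^q\leq C\|y\|_Y^q.
\]
Furthermore,
\[
L_\e Sy-y=\sum_j\Big([\Delta^2,\eta_j]\phi_j+\eta_j\big(V_j-F'(u_\e)\big)\phi_j\Big).
\]
The commutator is at most $CT^{-1}|\phi_j|_*$. By periodicity, \eqref{vconv} and \eqref{holder}, we have $|x|^4|V_j-F'(u_\e)|=o(1)$ on $\supp\eta_j$. Thus the $j$th term is supported in $\supp\eta_j$ and bounded by $o(1)|\phi_j|_*$. Summing as before gives $\|L_\e S-I\|=o(1)$, and $S(L_\e S)^{-1}$ is the required right inverse.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

From now on $(M,g)$ and $\Lambda$ are as in Theorem \ref{main}. Put $\tau=\max\{2,[(n-2)/2]\}$. In every dimension, the hypothesis on the Weyl tensor says that $W_g=O(|x|^{\tau-2})$ at each point of $\Lambda$. The only properties of $\tau$ that we use are
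\begin{equation}\label{tau}
\tau\geq2\qquad\text{and}\qquad\tau\geq m+\tfrac12.
\end{equation}

\subsection{Conformal normal coordinates}

Let $\mathcal H$ be the space of symmetric two-tensors $h$ on $\R^n$ whose entries are homogeneous polynomials of degree $\tau$ and which satisfy $h_{ij}x^j=0$ and $\tr h=0$. The next lemma is known from the work of Lee and Parker \cite{LP} and of Hebey and Vaugon \cite{HV}. We recall the argument.

\begin{lemma}\label{lem:normal}
There is a smooth function $f>0$ on $M$ such that, in normal coordinates of $\hat g=f^{-2/m}g$ at each $p\in\Lambda$,
\[
f=2^m+O(|x|^2)\qquad\text{and}\qquad\hat g=\delta+h+O(|x|^{\tau+1})\quad\text{with }h\in\mathcal H.
\]
\end{lemma}

\begin{proof}
Suppose that a metric conformal to $g$ has $\Rm=O(|x|^{k-2})$ at $p$, as $g$ does for $k=2$. Let $A$ be its Schouten tensor, and mark Taylor terms of degree $k-2$ with a ring. Multiplying the metric near $p$ by $e^{2\varphi}$, where $\varphi$ is a homogeneous polynomial of degree $k$, preserves the bounds on $\Rm$ and $W$ and replaces $\mathring A$ by $\mathring A-\partial^2\varphi$.

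If $k<\tau$, then $W=O(|x|^{k-1})$. The divergence of $W$ is a nonzero multiple of the Cotton tensor, so $\partial_i\mathring A_{jl}=\partial_j\mathring A_{il}$. By the Poincar\'e lemma, $\mathring A=\partial^2\varphi$ for some such $\varphi$. The new metric then has $\Rm=O(|x|^{k-1})$. In this way we reach $k=\tau$.

For $k=\tau$, the change subtracts $(n-2)\tau(\tau-1)\varphi+|x|^2\Delta\varphi$ from the Ricci term $\mathring R_{ab}x^ax^b$. The decomposition into spherical harmonics shows that $|x|^2\Delta$ has nonnegative eigenvalues on homogeneous polynomials. Hence we can choose $\varphi$ so that $\mathring R_{ab}x^ax^b=0$ for the new metric. In its normal coordinates this metric has the standard expansion
\[
\delta_{ij}-\frac{2}{\tau(\tau+1)}\mathring R_{iajb}x^ax^b+O(|x|^{\tau+1}),
\]
whose middle term lies in $\mathcal H$. All the conformal factors used are $1+O(|x|^2)$. Finally we multiply the metric by $1/4$, which makes $f(p)=2^m$.
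\end{proof}

Write $P=P_{\hat g}$, $H=H_{\hat g}$ and $L=P-F'(f)$. By \eqref{covariance}, $H(f)=0$ and $L(f\phi)=f^{\frac{n+4}{n-4}}L_g\phi$. Nondegeneracy and elliptic $L^q$ theory therefore show that
\begin{equation}\label{nondeg}
L:W^{4,q}(M)\to L^q(M)\quad\text{is an isomorphism.}
\end{equation}

Fix disjoint normal coordinate balls $B=\{|x|<r_0\}$, with $r_0\leq1/4$, about the points of $\Lambda$. Let $\chi\in C_c^\infty(B)$ be equal to $1$ near the origin. Let $r=|x|$ in these balls and $r=r_0$ elsewhere. A formula written in the coordinates $x$ is to be read in each ball, with the data that belong to its center.

For $h\in\mathcal H$, let $\mathscr P_h=\frac{d}{ds}\big|_{s=0}P_{\delta+sh}$. This operator is linear in $h$, and its coefficient of $\partial^\alpha$ is a homogeneous polynomial of degree $\tau-4+|\alpha|$, or zero. With $h$ as in Lemma \ref{lem:normal}, we have in $B$
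\begin{equation}\label{expansion}
|\mathscr P_h\phi|+|(P-\Delta^2)\phi|\leq C|x|^\tau|\phi|_*,\qquad|(P-\Delta^2-\mathscr P_h)\phi|\leq C|x|^{\tau+1}|\phi|_*.
\end{equation}
Indeed, $\hat g_{ij}(\sigma x)=\delta_{ij}+\sigma^\tau h_{ij}(x)+O(\sigma^{\tau+1})$ in $C^4$ on a fixed annulus, and the coefficients of the Paneitz operator are smooth functions of the $4$-jet of the metric. Taylor's formula and rescaling give \eqref{expansion}.

\begin{lemma}\label{lem:orth}
If $u$ is smooth and radial on $\R^n\setminus\{0\}$, then $\pi'(\mathscr P_hu)=0$ for all $h\in\mathcal H$.
\end{lemma}

\begin{proof}
Fix a sphere centered at $0$. On it, $h\mapsto\pi'(\mathscr P_hu)$ is an ${\rm O}(n)$-equivariant linear map from $\mathcal H$ to a space of dimension $n+1$. So its kernel has an invariant complement $\mathcal V\subset\mathcal H$ with $\dim\mathcal V\leq n+1$. For $x\neq0$, the set $\{h(x):h\in\mathcal V\}$ is a space of trace-free symmetric forms on $x^\perp$, invariant under the stabilizer ${\rm O}(n-1)$ of $x$. The space of all such forms is irreducible, of dimension $(n+1)(n-2)/2>n+1$. Hence $h(x)=0$ for all $h\in\mathcal V$, and so $\mathcal V=0$.
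\end{proof}

\subsection{Opening the ends}

Let $e_\e=\mathscr P_h(u_0-u_\e)$ for $0<|x|<1$, and $e_\e=0$ for $|x|\geq1$. By Lemma \ref{lem:ode} and \eqref{tau}, $|e_\e|\leq C|x|^{-7/2}$ and $e_\e\to0$ pointwise. Since $\nu<1/2$, dominated convergence gives $e_\e\to0$ in $Y_\nu$. Also $e_\e\in Y''_\nu$ by Lemma \ref{lem:orth}. For $R\in[1/2,2]$ we define the correction
\[
\psi_{\e,R}(x)=R^{m-\tau}(G''_\e e_\e)(Rx).
\]
The homogeneity of $\mathscr P_h$, Proposition \ref{prop:model} and \eqref{sobolev} give
\begin{gather}
\big(\Delta^2-F'(u_{\e,R})\big)\psi_{\e,R}=\mathscr P_h(u_{0,R}-u_{\e,R})\quad\text{in }B\setminus\{0\},\label{psieq}\\
\|\psi_{\e,R}\|_{X_\nu}=o(1),\qquad|\psi_{\e,R}|\leq o(1)|x|^\nu.\label{psibound}
\end{gather}

Let $\ell$ denote a choice of one affine function of $x$ for each point of $\Lambda$. We always take the norm $|\ell|$ below a small fixed constant. At each point define $(R,a)$ by
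\[
(2R)^m(1+2m\,a\cdot x)=2^m+\ell(x).
\]
These parameters depend smoothly on $\ell$, and $|R-1|+|a|\leq C|\ell|$. Our approximate solutions are
\begin{equation}\label{ansatz}
U_{\e,\ell}=f_\ell+\chi\,\big(u_{\e,R,a}-u_{0,R,a}+\psi_{\e,R}\big),\qquad\text{where }f_\ell=f+\chi\ell.
\end{equation}
By Corollary \ref{cor:u} and \eqref{psibound},
\begin{gather}
U_{\e,\ell}\to f_\ell\quad\text{in }W^{4,q}_{\rm loc}(M\setminus\Lambda)\text{ as }\e\to0,\text{ uniformly in }\ell,\label{Uconv}\\
r^m|U_{\e,\ell}|\leq C,\qquad r^m|U_{\e,\ell}-U_{\e,0}|\leq C|\ell|+o(1).\label{Ubounds}
\end{gather}

The function $z=f_\ell-u_{0,R,a}$ is smooth in $B$, with bounds uniform in $\ell$. Our choice of $(R,a)$ and \eqref{jet} give $z=O(|x|^2)$. By the lower bound in \eqref{ubounds}, there is thus a fixed $r_1>0$ such that, for small $\e$,
\begin{equation}\label{near}
U_{\e,\ell}=u_{\e,R,a}+z+\psi_{\e,R}\quad\text{and}\quad|z|+|\psi_{\e,R}|\leq\tfrac12u_{\e,R,a}\qquad\text{for }0<|x|\leq r_1.
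\end{equation}
Together with \eqref{Uconv}, this shows that $U_{\e,\ell}\geq C^{-1}$ on $M\setminus\Lambda$. In what follows $H$ is always evaluated pointwise almost everywhere on $M\setminus\Lambda$.

\begin{proposition}\label{prop:error}
We have $\|H(U_{\e,\ell})-H(f_\ell)\|_{L^q(M)}=o(1)$.
\end{proposition}

\begin{proof}
We first work in $0<|x|\leq r_1$ and abbreviate $D=u_{\e,R,a}$, $\bar D=u_{\e,R}$ and $\psi=\psi_{\e,R}$. The functions $Pz$ and $\mathscr P_hu_{0,R}$ are bounded. By \eqref{ubounds}, \eqref{tau}, \eqref{expansion} and \eqref{psieq},
\begin{align*}
PD&=F(D)+\mathscr P_h\bar D+O(|x|^{-5/2}),\\
P\psi&=F'(\bar D)\psi-\mathscr P_h\bar D+O\big(1+|x|^2|\psi|_*\big).
\end{align*}
By \eqref{near} and Taylor's formula,
\[
F(U_{\e,\ell})-F(D)-F'(\bar D)\psi=F'(D)z+\big(F'(D)-F'(\bar D)\big)\psi+O\big(D^{4/m-1}(z+\psi)^2\big).
\]
The first term on the right is $O(|x|^{-2})$. The second is $O(|x|^{\nu-3})$, by \eqref{uratio}. Since $C^{-1}\leq D\leq C|x|^{-m}$ and $m\geq1/2$, we have $D^{4/m-1}\leq C\max\{1,|x|^{m-4}\}\leq C|x|^{-7/2}$. So the third term is $O(|x|^{2\nu-7/2})$. With $\nu=2/5$, these estimates add up to
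\[
|H(U_{\e,\ell})|\leq C|x|^{-27/10}+C|x|^2|\psi|_*.
\]
The first term is a fixed function in $L^q(B)$, because $27/10<11/4$. The second has $L^q(B)$ norm $o(1)$ by \eqref{psibound}, because $\mu-\nu<2$. Also $H(f_\ell)$ is bounded.

Consequently, for $0<\sigma<r_1$, the $L^q$ norm of $H(U_{\e,\ell})-H(f_\ell)$ over $\{r<\sigma\}$ is at most $C\sigma^{1/20}+o(1)$. For fixed $\sigma$, its norm over $\{r\geq\sigma\}$ tends to zero uniformly in $\ell$, by \eqref{Uconv}. Let $\e\to0$ and then $\sigma\to0$.
\end{proof}

\section{Global problem}\label{sec:global}

Our unknown is a function $w\in W^{4,q}(M)$, whose norm we denote by $\|w\|$. We always split it as
\begin{equation}\label{split}
w=\chi\ell+\phi,
\end{equation}
where $\ell$ consists of the first order Taylor polynomials of $w$ at the points of $\Lambda$. The Sobolev embedding and Lemma \ref{lem:hardy} give
\begin{equation}\label{splitbound}
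|\ell|+\sup r^{-\mu}|\phi|+\|r^{-4}\phi\|_{L^q(M)}+\big\||\phi|_*\big\|_{L^q(B)}\leq C\|w\|.
\end{equation}
We shall solve $H(U_{\e,\ell}+\phi)=0$. For $\e=0$ this equation is just $H(f+w)=0$.

\subsection{Linear analysis}

Define $\mathcal L_\e:W^{4,q}(M)\to L^q(M)$ by
\[
\mathcal L_\e w=L(\chi\ell)+\big(P-F'(U_{\e,0})\big)\phi.
\]

\begin{proposition}\label{prop:linear}
For small $\e>0$, the operator $\mathcal L_\e$ has a linear right inverse $\mathcal G_\e$ with norm bounded independently of $\e$.
\end{proposition}

\begin{proof}
Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,1/3]$ and to $\pi/2$ on $[2/3,\infty)$. In each ball let $\zeta_0=\cos\vartheta(t/T)$ and $\zeta_1=\sin\vartheta(t/T)$, and extend these functions to $M$ by $1$ and $0$ respectively. Given $y\in L^q(M)$, use \eqref{nondeg} to write $L^{-1}(\zeta_0y)=\chi\ell+\phi_0$ as in \eqref{split}. In each ball put $\phi_1=G_\e(\zeta_1y)$. Set
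\[
Sy=\chi\ell+(\zeta_0\phi_0+\zeta_1\phi_1).
\]
Since $|\zeta_i\phi_i|_*\leq C|\phi_i|_*$, Lemma \ref{lem:hardy} shows that $\|Sy\|\leq C\|y\|_{L^q}$ and that the displayed formula is the splitting \eqref{split} of $Sy$. Using $\zeta_0^2+\zeta_1^2=1$, we find
\begin{align*}
\mathcal L_\e Sy-y={}&(1-\zeta_0)L(\chi\ell)+[P,\zeta_0]\phi_0+[P,\zeta_1]\phi_1+\zeta_1(P-\Delta^2)\phi_1\\
&+\zeta_0\big(F'(f)-F'(U_{\e,0})\big)\phi_0+\zeta_1\big(F'(u_\e)-F'(U_{\e,0})\big)\phi_1.
\end{align*}
All six terms vanish outside the balls. The first is bounded by $C|\ell|$ and is supported in $\{r\leq e^{-T/3}\}$, whose volume is $o(1)$. The commutators are at most $CT^{-1}|\phi_i|_*$. The fourth term is at most $Ce^{-2T/3}|\phi_1|_*$, by \eqref{expansion}.

For the last two terms, \eqref{vconv}, \eqref{psibound} and \eqref{near} give
\begin{align*}
r^m|U_{\e,0}-f|&\leq C\big(|v_\e(t)-v_0(t)|+|\psi_{\e,1}|\big)=o(1)&&\text{on }B\cap\supp\zeta_0,\\
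r^m|U_{\e,0}-u_\e|&\leq Cr^m=o(1)&&\text{on }\supp\zeta_1.
\end{align*}
By \eqref{holder}, these terms are at most $o(1)|\phi_i|_*$. Altogether $\|\mathcal L_\e S-I\|=o(1)$, and we take $\mathcal G_\e=S(\mathcal L_\e S)^{-1}$.
\end{proof}

\subsection{Nonlinear analysis}

\begin{proposition}\label{prop:fixed}
For small $\e>0$ there is $w=\chi\ell+\phi\in W^{4,q}(M)$, with $\|w\|=o(1)$, such that $H(U_{\e,\ell}+\phi)=0$ on $M\setminus\Lambda$.
\end{proposition}

\begin{proof}
For $w$ in a small fixed ball we have $H(U_{\e,\ell}+\phi)=\mathcal L_\e w+\mathcal R_\e(w)$, where
\begin{equation}\label{remainder}
\begin{split}
\mathcal R_\e(w)={}&\big(H(U_{\e,\ell})-H(f_\ell)\big)+\big(H(f+\chi\ell)-L(\chi\ell)\big)\\
&-\phi\int_0^1\big(F'(U_{\e,\ell}+s\phi)-F'(U_{\e,0})\big)\,ds.
\end{split}
\end{equation}
In $L^q(M)$ the first term is $o(1)$, by Proposition \ref{prop:error}. The second is $O(|\ell|^2)$, because $H(f)=0$ and $f>0$. By \eqref{holder}, \eqref{Ubounds} and \eqref{splitbound}, the integrand is at most $r^{-4}(C\|w\|^\beta+o(1))$ in absolute value. Using \eqref{splitbound} once more, we see that $\mathcal N_\e=-\mathcal G_\e\mathcal R_\e$ satisfies
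\[
\|\mathcal N_\e(w)\|\leq C\|\mathcal R_\e(w)\|_{L^q}\leq C\|w\|^{1+\beta}+\omega_\e
\]
for some positive numbers $\omega_\e\to0$. Hence, for small $\e$, the map $\mathcal N_\e$ sends the ball $\mathscr B=\{\|w\|\leq2\omega_\e\}$ into itself.

The space $W^{4,q}(M)$ is separable and reflexive, so $\mathscr B$ is compact and metrizable in the weak topology. We check that $\mathcal N_\e$ is continuous in this topology. If $w_k\rightharpoonup w$ in $\mathscr B$, then $w_k\to w$ in $C^1$. So $\ell_k\to\ell$, $\phi_k\to\phi$ uniformly, and $U_{\e,\ell_k}\to U_{\e,\ell}$ in $W^{4,q}_{\rm loc}(M\setminus\Lambda)$. No derivative of $\phi$ occurs in \eqref{remainder}, so $\mathcal R_\e(w_k)\to\mathcal R_\e(w)$ in $L^q_{\rm loc}(M\setminus\Lambda)$. This sequence is bounded in $L^q(M)$, so it converges weakly there. As $\mathcal G_\e$ is bounded and linear, $\mathcal N_\e(w_k)\rightharpoonup\mathcal N_\e(w)$.

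The Schauder--Tychonoff theorem now gives a fixed point $w\in\mathscr B$. It satisfies $\mathcal L_\e w=-\mathcal R_\e(w)$, which is the required equation.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=U_{\e,\ell}+\phi$ be given by Proposition \ref{prop:fixed}. Since $U_{\e,\ell}\geq C^{-1}$ and $\sup|\phi|=o(1)$, the function $u$ is positive for small $\e$. By elliptic regularity it is smooth on $M\setminus\Lambda$. Thus $\tilde g_\e=u^{2/m}\hat g$ satisfies (i).

By \eqref{Uconv}, $u\to f$ in $W^{4,q}_{\rm loc}(M\setminus\Lambda)$ as $\e\to0$. Elliptic estimates improve this to convergence in $C^\infty_{\rm loc}$. Since $g=f^{2/m}\hat g$, this is (iii).

Now fix $\e$ and $p\in\Lambda$, and allow constants to depend on $\e$. By \eqref{near}, \eqref{psibound} and \eqref{splitbound}, we have $u=u_{\e,R,a}+O(|x|^\nu)$. Since $u_{\e,R}\geq\e|x|^{-m}$ and $m+\nu\geq9/10$, it follows from \eqref{uratio} that
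\[
u=\big(1+O(|x|^{9/10})\big)\,u_{\e,R}\qquad\text{as }x\to0.
\]
In particular $\tilde g_\e\geq C^{-1}|x|^{-2}\delta$ near $p$, so $\tilde g_\e$ is complete.

Finally consider $\sigma^mu(\sigma x)$ and $\sigma^mu_{\e,R}(\sigma x)$ on a fixed annulus, as $\sigma\to0$. They stay between two positive constants, and they solve the $Q$-curvature equation for the metrics $\hat g_{ij}(\sigma x)$ and $\delta$, which differ by $O(\sigma^2)$ in every $C^k$. By interior estimates both functions are bounded in every $C^k$. Their difference is $O(\sigma^{9/10})$ in $C^0$, hence $O(\sigma^{1/2})$ in every $C^k$ by interpolation. This gives \eqref{asymptotic} and proves (ii).
\end{proof}

\begin{remark}
The estimates near different points of $\Lambda$ are never compared with one another. The same proof, with $T=T_{\e_p}$ in the ball about $p$, therefore allows us to prescribe the necksizes $\e_p\in(0,\e_0)$ independently, with no restriction on their ratios.
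\end{remark}

\end{document}
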